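\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Rq}{Remark}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\Fp{\mathbb F_p}
\def\O{\mathcal O}
\def\cF{\mathcal F}
\def\PVI{\mathbf{PVI}_\alpha}

\title{Algebraic solutions of the Schlesinger and Painlev\'e VI equations in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We classify the algebraic solutions of the Schlesinger equations in characteristic $p$, in every rank and for any
number of poles. They correspond to the equilibria of the autonomous system in which each exponent $\theta$ is
replaced by $\theta^p-\theta$. If $p\geq5$, a Painlev\'e VI equation with no exponent in $\Fp$ has exactly six
algebraic solutions, and no other power series solution. They are parameterized by the curve which Ben Hamed and
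Gavrilov attached to Painlev\'e VI equations with a common solution. Each of them lifts to a unique $p$-adically
integral solution in characteristic zero.
\end{abstract}

\section{Introduction}

We write the sixth Painlev\'e equation $\PVI$ in the form
\begin{align*}
\ddot\lambda={}&\frac12\Big(\frac1\lambda+\frac1{\lambda-1}+\frac1{\lambda-t}\Big)\dot\lambda^2
-\Big(\frac1t+\frac1{t-1}+\frac1{\lambda-t}\Big)\dot\lambda\\
&+\frac{\lambda(\lambda-1)(\lambda-t)}{t^2(t-1)^2}\Big[\alpha_0-\alpha_1\frac t{\lambda^2}
+\alpha_2\frac{t-1}{(\lambda-1)^2}+\Big(\frac12-\alpha_3\Big)\frac{t(t-1)}{(\lambda-t)^2}\Big],
\end{align*}
where $\alpha_i=\theta_i^2/2$. It is the simplest case of the Schlesinger equations, which describe the isomonodromic
deformations of a Fuchsian system of rank $r$ with $n$ poles. The complex algebraic solutions of $\PVI$ were
classified by Lisovyy and Tykhyy \cite{LT}. For $r=2$ and more poles see \cite[Lam, Landesman, Litt]{LLL} and
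\cite[Bronstein, Maret]{BM}. In higher rank only special cases are understood, e.g.
\cite[Bronstein, Le Fils, Maret]{BLM}.

Ben Hamed and Gavrilov \cite{BG} observed that a common solution of two different equations $\PVI$ lies on a curve
\begin{equation}\label{gamma}
\Gamma_\beta:\qquad \beta_0-\beta_1\frac t{\lambda^2}+\beta_2\frac{t-1}{(\lambda-1)^2}
-\beta_3\frac{t(t-1)}{(\lambda-t)^2}=0 .
\end{equation}
They determined the few components of these curves which are solutions, and compared them with the solutions of
geometric origin of Doran \cite{Do}. For general $\beta$ the curve $\Gamma_\beta$ gives no complex solution.

In this paper we solve the classification problem, for all $r$ and $n$, over a field of characteristic $p$
(Theorem \ref{main}). The differential equations turn out to be equivalent to the algebraic equations obtained by
erasing the derivatives. In rank two we solve the latter and count the solutions (Theorem \ref{garnier}). For $\PVI$
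they reduce to (\ref{gamma}), with
$$\beta_i=(\theta_i^p-\theta_i)^2 .$$
Thus in characteristic $p$ the general curve $\Gamma_\beta$ does carry a solution, and this is the only one
(Theorem \ref{pvi}). As an application we find the power series solutions with $p$-adically integral coefficients
(Theorem \ref{lift}). We make no claim about the complex classification for $r\geq3$.

The method is that of non-abelian Hodge theory in characteristic $p$. The description of connections by the spectrum
of their $p$-curvature is due to van der Put \cite{vdP}, Bezrukavnikov and Braverman \cite{BB}, Ogus and Vologodsky
\cite{OV} and Groechenig \cite{Gr}; logarithmic poles were treated by Shen \cite{Sh}. Lam and Litt \cite{LL} study
the $p$-curvature of the isomonodromy foliation itself. Our starting point is to use the $p$-curvature in the
directions of the times as well. Its joint spectrum is still a \emph{complete curve}, defined over the field of
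constants of the time derivations. This field is separably closed, so the usual obstruction in the Brauer group
disappears.

\section{Algebraic solutions of the Schlesinger equations}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $n\geq3$. Let $K\supset k$ be a separably
closed field with $p$-basis $t_3,\dots,t_{n-1}$. This means that the monomials in the $t_i$ with exponents $<p$ form a
basis of $K$ over $K^p$. The smallest such field is the separable closure $K_0$ of $k(t_3,\dots,t_{n-1})$. Another one
is the separable closure of the fraction field of the formal power series in the $t_i-t_i^0$. Put $t_0=\infty$,
$t_1=0$, $t_2=1$ and $X=\P^1_K$, with coordinate $z$. Let $\Omega$ be the sheaf of one-forms in
$dz,dt_3,\dots,dt_{n-1}$ with logarithmic poles along the divisors $z=t_i$.

A \emph{solution} is a vector bundle $E$ on $X$ with an integrable connection $\nabla:E\to E\otimes\Omega$ whose
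\emph{exponents} (the eigenvalues of the residues) belong to $k$. It is \emph{algebraic} if it is defined over $K_0$.
If $E$ is trivial, then $\nabla=d+\sum_{i\geq1}A_i\,d\log(z-t_i)+G$, where $G$ is a matrix of one-forms on $K$.
Integrability is then the Schlesinger system in an arbitrary gauge:
\begin{equation}\label{schl}
dA_i+[G,A_i]=\sum_{j\neq0,i}[A_i,A_j]\,d\log(t_i-t_j),\qquad dG+G\wedge G=0 .
\end{equation}

Put $Z=z^p$, $T_i=t_i^p$, $X'=\P^1_{K^p}$. Let $F:X\to X'$ be the Frobenius map, given by $\O_{X'}=\O_X^p$; it is
finite and flat of degree $p^{n-2}$. Define $\Omega'$ on $X'$ as above. An \emph{equilibrium} is a vector bundle $E'$
on $X'$ with a linear map $\phi:E'\to E'\otimes\Omega'$ such that $\phi\wedge\phi=0$ and the eigenvalues of the
residues belong to $k$. For trivial $E'$ this is (\ref{schl}) in the variables $T_i$, with $dA_i$ and $dG$ erased.
In other words it is a point of rest, up to conjugation, of the autonomous system of Garnier \cite{Ga}.

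The line $X$ is covered by $n$ charts, each containing one pole. On the $i$th chart put $x_0=z-t_i$ (or $1/z$ if
$i=0$), and $x_j=t_{j+2}$ for $1\leq j\leq n-3$. The forms $d\log x_j$ are a basis of $\Omega$. The dual derivations
$\delta_j$ commute, and $\delta_j^p=\delta_j$. The \emph{$p$-curvature} of a solution is
$$\psi=\sum_j\psi_j\,d\log X_j,\qquad \psi_j=\nabla(\delta_j)^p-\nabla(\delta_j),$$
where $X_j=x_j^p$ are the coordinates on $X'$. It does not depend on the chart, and the $\psi_j$ are commuting,
$\O_X$-linear and horizontal \cite[\S5]{Ka}.

Let $\eta=\sum\eta_j\,d\log X_j$ be the tautological form on the total space of $\Omega'$. By a \emph{spectral curve}
we mean a closed subscheme $\Sigma$ of this space, finite and flat over $X'$, such that $\eta_0$ takes values in $k$
at the points above the poles. An equilibrium, or a solution, is \emph{carried by} $\Sigma$ if the components of
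$\phi$, or of $\psi$, satisfy the equations of $\Sigma$. Each one is carried by some spectral curve, for instance by
the spectrum of the $\O_{X'}$-algebra which these components generate. The equilibria carried by $\Sigma$ are the same
as the coherent sheaves $\cF$ on $\Sigma$ without $\O_{X'}$-torsion.

Finally, choose for every pole a set $\Theta_i\subset k$ of representatives of $k/\Fp$, so that
$\theta\mapsto\theta^p-\theta$ is a bijection $\Theta_i\to k$. A solution is \emph{normalized} if its exponents at
$t_i$ belong to $\Theta_i$. Every solution can be normalized by Schlesinger transformations (section \ref{shear}).

\begin{Thm}\label{main}
For every spectral curve $\Sigma$ there is a line bundle with connection $M$ on $\Sigma\times_{X'}X$ such that
$$\cF\longmapsto E=\cF\otimes_{\O_\Sigma}M$$
is an exact equivalence from the category of equilibria carried by $\Sigma$ to the category of normalized solutions
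carried by $\Sigma$. Locally on $X$, and functorially in $\cF$, the pair $(E,\psi)$ is isomorphic to $F^*(E',\phi)$.
In particular the ranks agree, and an exponent $\theta$ of the solution corresponds to an eigenvalue $\theta^p-\theta$
of the residue of the equilibrium.
\end{Thm}

For $K=K_0$ this is the classification of the algebraic solutions. In rank two it leads to a finite list. We call a
solution \emph{traceless} if $\operatorname{tr}\psi=0$.

\begin{Thm}\label{garnier}
Let $p>2$. Suppose that none of the numbers $\theta_i\in k$, and none of the sums
$\pm\theta_0\pm\dots\pm\theta_{n-1}$, belongs to $\Fp$. Then, up to isomorphism, there are at most
$$d_n=(n-1)(n-2)\,2^{n-4}$$
traceless solutions of rank two and degree zero with exponents $\pm\theta_i/2$. All of them are algebraic, and their
bundles are trivial. If $p\nmid d_n$, their number equals $d_n$ for all $\theta$ outside a proper closed subset of
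$k^n$.
\end{Thm}

\noindent{\bf Outline of the Proof.} Locally, $M$ is the connection $d+\sum a_j\,d\log x_j$ with $a_j^p-a_j=\eta_j$.
Dividing a solution by $M$ removes its $p$-curvature and its poles, and Cartier descent applies. The obstruction to
gluing the local models lies in the Brauer group of $\Sigma$, which is zero. In rank two the splitting type of
$\Omega'$ forces the spectral curve to be a conic, and it remains to count conics.

\subsection{Schlesinger transformations}\label{shear}
The derivations $\delta_j$ act on the fiber $E/x_0E$ at a pole, and $\delta_0$ acts by the residue $R$. As they
commute and kill $k$, they preserve the subspaces $\ker(R-e)^m$, $e\in k$. If $\ell$ is a subspace preserved by all
$\delta_j$, then the sheaf
$$E_\ell=\{v\in E:\ v\bmod x_0\in\ell\}$$
is again a solution. Its exponents are those of $\ell$, together with those of the quotient by $\ell$ increased by one.
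Taking for $\ell$ the sum of all generalized eigenspaces but one, and repeating, we can normalize any solution. We
shall also use the residue formula
\begin{equation}\label{fuchsrel}
\deg E+\sum_i\operatorname{tr}\operatorname{Res}_{t_i}\nabla=0\quad\mbox{in }k .
\end{equation}

\subsection{Proof of Theorem \ref{main}}
Let $U\to\Sigma$ be \'etale and $U_X=U\times_{X'}X$. The $\delta_j$ extend to $\O_U$-linear derivations of
$\O_{U_X}$. Let $\mathcal C(U)$ be the category of coherent $\O_{U_X}$-modules without $\O_X$-torsion, with an
$\O_U$-linear integrable logarithmic connection, such that
\begin{itemize}
\item[(a)] $\psi_j$ is the multiplication by $\eta_j$;
\item[(b)] at a point $u$ of $U$ above $t_i$, the operator $R-\theta$ is nilpotent, where $\theta\in\Theta_i$ is defined
by $\theta^p-\theta=\eta_0(u)$.
\end{itemize}
Since $\psi_0$ induces $R^p-R$ on $E/x_0E$, the category $\mathcal C(\Sigma)$ is that of the normalized solutions
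carried by $\Sigma$. Let $\mathcal G(U)$ be the groupoid of those objects of $\mathcal C(U)$ which are line bundles on
$U_X$.

\begin{Pro}\label{cartier}
If $M\in\mathcal G(U)$, then $\cF\mapsto\cF\otimes_{\O_U}M$ is an exact equivalence from the coherent $\O_U$-modules
without $\O_{X'}$-torsion to $\mathcal C(U)$.
\end{Pro}
{\bf Proof.} Let $E\in\mathcal C(U)$. By (a) and (b), the module $E\otimes M^{-1}$ has zero $p$-curvature and
nilpotent residues. Such a residue satisfies $R^p=R$, so it is zero. Hence the connection on $E\otimes M^{-1}$ has no
poles, and the commuting operators $\partial_j=\nabla(\partial/\partial x_j)$ satisfy $\partial_j^p=0$. Now
$$\O_{U_X}=\O_U[x_0,\dots,x_{n-3}]/(x_j^p-X_j).$$
The algebra generated by this ring and the $\partial_j$, with the Leibniz relations and $\partial_j^p=0$, is the matrix
algebra $\operatorname{End}_{\O_U}(\O_{U_X})$. Its modules are therefore exactly the pull-backs of $\O_U$-modules, which
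are recovered as the horizontal sections. This is Cartier descent \cite[Theorem 5.1]{Ka}. Coherence, absence of torsion
and exactness are preserved in both directions, because $U_X\to U$ is finite and faithfully flat. Conversely,
$\cF\otimes M$ clearly satisfies (a) and (b). $\Box$
\medskip

Every point $u\in\Sigma$ has an \'etale neighborhood $U$ with $\mathcal G(U)\neq\emptyset$. Indeed, the equations
$a_j^p-a_j=\eta_j$ define an \'etale covering of a neighborhood of $u$. If $u$ lies above $t_i$, take the point of this
covering at which $a_0\in\Theta_i$, and remove the other points above the poles. If not, remove all points above the
poles. As $\delta_l a_j=0$, the connection
$$d+\sum a_j\,d\log x_j$$
on $\O_{U_X}$ is integrable, and $\psi_j=(\delta_j+a_j)^p-(\delta_j+a_j)=\eta_j$. Its residue is $a_0$, so (b) holds too.

By Proposition \ref{cartier}, two objects of $\mathcal G(U)$ differ by a line bundle on $U$, and the automorphisms of
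an object are the units of $\O_U$. Thus $\mathcal G$ is a $\mathbb G_m$-gerbe for the \'etale topology of $\Sigma$. A
theorem of Grothendieck \cite[Corollaire 5.8]{Br} says that $H^2(\Sigma,\mathbb G_m)=0$ for a proper curve over a
separably closed field. (Nilpotents are harmless here, as coherent sheaves on a curve have no $H^2$.) The field $K^p$ is
isomorphic to $K$, hence separably closed. So $\mathcal G(\Sigma)$ contains an object $M$, to which we apply
Proposition \ref{cartier}.

Finally, $\Sigma_X$ is finite over $X$. Therefore $M$ is trivial as a line bundle over the pre-images of small open
subsets of $X$, which gives the local isomorphisms $(E,\psi)\simeq F^*(E',\phi)$. Theorem \ref{main} is proved.

\begin{Rq}\label{degree}
If $\cF_1\subset\cF$ and the quotient has dimension one over $K^p$, then $(\cF/\cF_1)\otimes M$ has dimension $p^{n-2}$
over $K^p$, that is, dimension $p$ over $K$. The degrees of the two solutions therefore differ by $p$.
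\end{Rq}

\subsection{The case $r=2$}
From now on $p>2$. Setting $dT_i=0$ gives an exact sequence
$$0\to\O^{n-3}\to\Omega'\to\O(n-2)\to0 .$$
We call the image of a section of $\Omega'$ its \emph{relative part}. The next fact is a form of the bound on
isomonodromic deformations used by Landesman and Litt \cite{LaLi}.

\begin{Pro}\label{split}
We have $\Omega'\simeq\O(1)^{n-2}$, and the relative part is an isomorphism $H^0(\Omega'(-1))\simeq H^0(\O(n-3))$. The
same holds for $\Omega$.
\end{Pro}
{\bf Proof.} The second claim holds because $\O(-1)$ has no cohomology. A section of $\Omega'$ has the form
$\sum_{i\geq1}r_i\,d\log(Z-T_i)+\gamma$, where $\gamma$ is a form on $K^p$. Near infinity it equals
$$\Big(\sum r_i\Big)d\log Z+\gamma+\frac1Z\Big(\sum r_iT_i\,d\log Z-\sum r_i\,dT_i\Big)+\dots$$
If it vanishes there to order two, then $\gamma=0$ and $r_i=0$ for $i\geq3$, whence $r_2=0$ and $r_1=0$. Thus
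$H^0(\Omega'(-2))=0$. As the rank and the degree of $\Omega'$ both equal $n-2$, the first claim follows. $\Box$
\medskip

For a traceless equilibrium of rank two let $q\in H^0(\O(2n-4))$ be minus the determinant of the relative part of
$\phi$. It is a quadratic differential on $X'$ with at most double poles. For a solution we define $q$ from $\psi$ in
the same way; the two definitions agree under Theorem \ref{main}.

A non-zero $s\in H^0(\Omega'(-1))$ vanishes nowhere, so it embeds the total space of $\O(1)$ in that of $\Omega'$. For
$0\neq c\in H^0(\O(2))$ let $S(c,s)$ be the image of the conic $Y^2=c$. It is either isomorphic to $\P^1_{K^p}$ or, when
$c$ is a square, a union of two lines meeting at one point. It determines $(c,s)$ up to
$(c,s)\mapsto(\kappa^2c,\kappa^{-1}s)$.

\begin{Pro}\label{conic}
An indecomposable traceless equilibrium of rank two with $q\neq0$ is given by a line bundle on a conic $S(c,s)$.
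Moreover $q=c\rho^2$, where $\rho$ is the relative part of $s$.
\end{Pro}
{\bf Proof.} Commuting traceless $2\times2$ matrices are proportional. Hence $\phi$ is a section of $N\otimes\Omega'$,
where $N$ is a line subbundle of the traceless endomorphisms of $E'$. By Proposition \ref{split}, $\deg N\geq-1$. The
determinant is a non-zero map $N^2\to\O$, so $\deg N\leq0$. If $\deg N=0$, a generator of $N$ has distinct constant
eigenvalues and decomposes the equilibrium. Therefore $\phi=\chi\otimes s$, where $\chi:E'\to E'(1)$ is traceless and
nowhere zero, and $\chi^2=c$. Since $\chi$ has a cyclic vector at every point, the associated sheaf on $Y^2=c$ is
invertible. $\Box$
\medskip

\noindent{\bf Proof of Theorem \ref{garnier}.} Put $b_i=\theta_i^p-\theta_i$, and choose $\Theta_i\ni\pm\theta_i/2$. The
leading coefficient of $q$ at $T_i$ is $b_i^2/4\neq0$. If $q$ were a square, the residue theorem would give
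$\sum\pm b_i=0$, which is excluded. So the solution is irreducible, and it comes from a line bundle on a smooth conic
$S(c,s)$.

Conversely, take a pair $(c,s)$ such that $c\rho^2$ has these leading coefficients. Then
$\operatorname{Pic}S(c,s)=\Z$. By Remark \ref{degree} and (\ref{fuchsrel}), exactly one line bundle gives a solution of
degree zero. Write it as $\O(a)\oplus\O(-a)$, $a\geq0$. Irreducibility gives a non-zero map
$\O(a)\to\O(-a)\otimes\Omega$, so $a=0$.

As every element of $K^p$ is a square, the solutions are in bijection with the $K^p$-points of the fiber over
$[b_0^2:\dots:b_{n-1}^2]$ of the map
$$\P^2\times\P^{n-3}\to\P^{n-1},\qquad (c,\rho)\mapsto\mbox{the leading coefficients of }c\rho^2 .$$
This map is a morphism, because $c\rho$ has degree $n-1$ and can not vanish at $n$ points. It is given by sections of
the ample bundle $\O(1,2)$, so it is finite of degree $\binom{n-1}2 2^{n-3}=d_n$. This gives the bound. The map is
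defined over $k(T_3,\dots,T_{n-1})$, over which $K^p$ is separable. So the points in question are defined over $K_0^p$,
and by uniqueness the solutions are defined over $K_0$. If $p\nmid d_n$, the map is \'etale over a dense open set.
This set contains $[b_0^2:\dots:b_{n-1}^2]$ for general $\theta\in k^n$, and then the fiber consists of $d_n$ rational
points. $\Box$

\section{Algebraic solutions of $\PVI$ and the curve $\Gamma_\beta$}

Let $p\geq5$, $n=4$, $t=t_3$, $T=t^p$, $\alpha_i=\theta_i^2/2$ and $\beta_i=(\theta_i^p-\theta_i)^2$, with
$\theta_i\in k$. A solution of $\PVI$ is an element $\lambda\in K\setminus\{0,1,t\}$ satisfying the equation; conjugate
branches are counted separately. To it one attaches the linear system of R.~Fuchs,
\begin{equation}\label{lax}
y''=Qy,\qquad \dot y=By'-\tfrac12B'y,\qquad B=B(z;\lambda,t)=\frac{(\lambda-t)\,z(z-1)}{t(t-1)(z-\lambda)} .
\end{equation}
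Here the prime is $\partial/\partial z$, and $Q$ is recalled in section \ref{fuchs}. Let $\psi=\psi_z\,dZ+\psi_t\,dT$ be
the $p$-curvature of (\ref{lax}), and $q=-\det\psi_z\,dZ^2$. Put
$$U(Z)=\beta_0Z+\beta_1\frac TZ-\beta_2\frac{T-1}{Z-1}+\beta_3\frac{T(T-1)}{Z-T},\qquad
q_\Lambda=\frac{(U(Z)-U(\Lambda))\,dZ^2}{4Z(Z-1)(Z-T)} .$$
By a \emph{root} we mean an element $\Lambda\in K^p\setminus\{0,1,T\}$ with $\frac{dU}{dZ}(\Lambda)=0$. This says exactly
that $(\Lambda,T)$ satisfies (\ref{gamma}). A solution $\lambda$, or a root $\Lambda$, is \emph{proper} if $q$,
respectively $q_\Lambda$, has a pole at each of the points $\infty,0,1,T$. This is automatic when no $\theta_i$ belongs
to $\Fp$.

\begin{Thm}\label{pvi}
(i) For any $\theta\in k^4$ the relation
$$\psi_t=B(Z;\Lambda,T)\,\psi_z$$
defines a bijection $\lambda\mapsto\Lambda$ from the proper solutions of $\PVI$ to the proper roots. It commutes with
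the automorphisms of $K$ over $k(t)$.

(ii) If no $\theta_i$ belongs to $\Fp$, then $\PVI$ has exactly six solutions in $K$, and they are algebraic. In
particular every formal Laurent series solution is algebraic. The Galois orbits of solutions correspond to the
irreducible components of $\Gamma_\beta$, and their sizes are given in Table \ref{table}.
\end{Thm}

\begin{table}[ht]
\begin{center}
\begin{tabular}{||l|c||}
\hline\hline
Condition on the exponents & Orbits\\ \hline\hline
no sum $\pm\theta_0\pm\theta_1\pm\theta_2\pm\theta_3$ belongs to $\Fp$ & $6$\\ \hline
$\beta=(a,a,b,b)$ up to a permutation & $2+2+2$\\ \hline
all other cases & $2+4$\\ \hline\hline
\end{tabular}
\end{center}
\caption{The solutions of $\PVI$ when no $\theta_i$ belongs to $\Fp$.}\label{table}
\end{table}

\begin{Rq}
The quadratic solution $2A$ and the quartic solution $3D$ of \cite{BG}, for which $\theta=(a,a,b,b)$ and $(a,a,a,3a)$,
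appear in the second and third rows. Improper solutions can occur only when some $\theta_i\in\Fp$. Their linear systems
are covered by Theorem \ref{main}, but we do not list them.
\end{Rq}

Let $W$ be the ring of Witt vectors of $k$.

\begin{Thm}\label{lift}
Let $\theta\in W^4$, and suppose that no $\theta_i\bmod p$ belongs to $\Fp$. For all $t^0\in W$ outside finitely many
residue classes, $\PVI$ has exactly six solutions $\lambda\in W[[t-t^0]]$ with $\lambda\not\equiv0,1,t\pmod p$. Each of
them is congruent to an algebraic power series modulo every power of $p$.
\end{Thm}

For general $\theta$ these six series are transcendental, by \cite{LT}.

\subsection{The system of Fuchs}\label{fuchs}
Put $a_i=(\theta_i^2-1)/4$ and
\begin{align*}
Q_0(z)&=\frac{a_1}{z^2}+\frac{a_2}{(z-1)^2}+\frac{a_3}{(z-t)^2}+\frac{a_0-a_1-a_2-a_3-3/4}{z(z-1)},\\
H&=\frac{\lambda(\lambda-1)(\lambda-t)}{t(t-1)}\Big[\nu^2-\Big(\frac1\lambda+\frac1{\lambda-1}\Big)\nu-Q_0(\lambda)\Big],\\
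Q&=Q_0(z)+\frac{t(t-1)H}{z(z-1)(z-t)}+\frac3{4(z-\lambda)^2}-\frac{\lambda(\lambda-1)\nu}{z(z-1)(z-\lambda)} .
\end{align*}
Thus $Q\,dz^2$ is the only quadratic differential which has at most double poles at the $t_i$, with leading coefficients
$a_i$, and whose only other pole is
\begin{equation}\label{app}
Q=\frac3{4x^2}-\frac\nu x+\nu^2+O(x),\qquad x=z-\lambda .
\end{equation}
The system (\ref{lax}) is integrable if and only if $\mathcal R=\dot Q+\frac12B'''-2QB'-Q'B$ vanishes. The classical
computation (\cite{Fu}, \cite[Chapter 3]{IKSY}) shows that $\mathcal R=0$ when $\dot\lambda=H_\nu$,
$\dot\nu=-H_\lambda$, and that the elimination of $\nu$ from these two equations gives $\PVI$. These are identities with
coefficients in $\Z[1/2]$, so they hold in $K$. Consequently
$$\mathcal R=(\dot\lambda-H_\nu)\,Q_\lambda+(\dot\nu+H_\lambda)\,Q_\nu .$$
The leading terms of $Q_\lambda$ and $Q_\nu$ at $x=0$ are $3/(2x^3)$ and $-1/x$. Since $p\geq5$, the integrability of
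(\ref{lax}) is equivalent to the Hamiltonian system, and hence to $\PVI$.

Let $\mathcal E$ be the set of isomorphism classes of traceless solutions $E$ of rank two such that
\begin{itemize}
\item the exponents are $(1\pm\theta_i)/2$ for $i=1,2,3$, and $(-1\pm\theta_0)/2$ at infinity;
\item $q$ has a pole at each of the four points;
\item $\deg E=-p-2$, and $E$ is \emph{stable}: no $\nabla$-invariant line subbundle has degree greater than
$\frac12\deg E$.
\end{itemize}
We note that the residues of a traceless solution for which $q$ has four poles are not scalar. Indeed, if a residue is
the scalar $e$, then $e^p-e=0$ because $\operatorname{tr}\psi=0$. The connection $\nabla-e\,d\log x_0$ has no pole and
has the same $p$-curvature, so $q$ is regular at that point.

\begin{Pro}\label{dict}
The proper solutions of $\PVI$ are in bijection with $\mathcal E$. The generic fiber of the bundle attached to $\lambda$
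is the module with basis $y,y'$ defined by (\ref{lax}).
\end{Pro}
{\bf Proof.} We begin with a local computation at $x=z-\lambda=0$. Put $u=x^{(p+1)/2}y$, and define $v$ by
$u'=\nu u+xv$, where $\nu\in K$. The equation $y''=Qy$ becomes $u''-u'/x=(Q-\frac3{4x^2})u$, that is,
\begin{equation}\label{local}
v'=\frac1x\Big(Q-\frac3{4x^2}+\frac\nu x-\nu^2\Big)u-\nu v .
\end{equation}
So the lattice with basis $u,v$ is preserved by $\partial/\partial z$ if and only if (\ref{app}) holds.

Let $\lambda$ be a proper solution. Define $E_\lambda$ by the following local bases: $y,(z-t_i)y'$ at the finite poles;
$y,zy'$ at infinity; $u,v$ at $\lambda$; and $y,y'$ elsewhere. We have $B(0)=B(1)=0$, $B(t)=-1$, and $B=O(z)$ at
infinity. Hence the connection is logarithmic at the four poles, and it has the required exponents. At $\lambda$, the
matrix of $\partial/\partial t+\dot\lambda\,\partial/\partial z$ in the basis $u,v$ has a pole of order $m\leq4$, by
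(\ref{lax}). This operator commutes with $\partial/\partial z$, whose matrix is regular. The terms in $x^{-m-1}$ then show
that $p$ divides $m$, so $m=0$.

The section $y\wedge y'$ is horizontal, so $E_\lambda$ is traceless. Its divisor is
\begin{equation}\label{div}
[\infty]-[0]-[1]-[t]-p[\lambda],
\end{equation}
so $\deg E_\lambda=-p-2$. The line subbundle spanned by $y$ has degree $a=-(p+1)/2$, and the quotient has degree $a-1$.
It is the only line subbundle of degree greater than $\frac12\deg E_\lambda$, and it is not invariant. Thus
$E_\lambda\in\mathcal E$. We recover $\lambda$ as the zero of the relative part of the map
$$\sigma:\O(a)\to\O(a-1)\otimes\Omega$$
induced by $\nabla$. Hence $\lambda\mapsto E_\lambda$ is injective.

Conversely, let $E\in\mathcal E$. Its degree is odd, so stability and Proposition \ref{split} give
$E\simeq\O(a)\oplus\O(a-1)$ and $\sigma\neq0$. By the same proposition $\sigma$ vanishes nowhere, and its relative part
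has a single zero $\lambda\in\P^1(K)$. Suppose that $\lambda$ is a pole. The fiber of $\O(a)$ at $\lambda$ is then
invariant under the residue $R$. As $R$ is not scalar, this fiber is some $\ker(R-e)$, which is preserved by $\delta_1$
too. So $\sigma(\lambda)=0$, a contradiction. Therefore $\lambda\neq\infty,0,1,t$.

Let $y$ be a rational section of $\O(a)$ with divisor $a[\lambda]$. The divisor of $y\wedge y'$ is (\ref{div}). Comparing
it with the exponents, we see that the form $\nabla(y\wedge y')/(y\wedge y')$ has no poles, so it is a form on $K$. Its
$p$-curvature is zero, so by Cartier descent it equals $d\log g$ with $g\in K^*$. After dividing $y$ by $\sqrt g$, the
section $y\wedge y'$ is horizontal. This gives equations $y''=Qy$, $\dot y=By'-\frac12B'y$ with some $Q,B\in K(z)$.

The function $B=\sigma(\partial/\partial t)/\sigma(\partial/\partial z)$ has at most a simple pole at $\lambda$, and no
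other finite pole. As $\sigma$ is logarithmic, $B(0)=B(1)=0$, $B(t)=-1$ and $B=O(z)$. So $B$ is as in (\ref{lax}). Away
from $\lambda$ the local bases listed above are bases of $E$. At $\lambda$ so is $u,v$, for a suitable $\nu$. The exponents
and (\ref{local}) now show that $Q$ has the required form. Hence $\lambda$ solves $\PVI$ and $E\simeq E_\lambda$. $\Box$

\subsection{The conic of a solution}
We first normalize the elements of $\mathcal E$. If $\theta_i\notin\Fp$, we put both exponents in $\Theta_i$. If
$\theta_i\in\Fp$, we write them as $e,e+m$ with $0\leq m<p$, and put $e$ in $\Theta_i$. The residues are never scalar, so
for $1\leq j<p$ the transformations
$$E\mapsto E_{\ker(R-e)},\qquad E\mapsto x_0^{-1}E_{\ker(R-e-j)}$$
are mutually inverse bijections between solutions with exponents $(e,e+j-1)$ and $(e,e+j)$. Thus $E\in\mathcal E$
determines a normalized solution $\hat E$, is determined by it, and $\deg\hat E-\deg E$ is a fixed integer.

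The solution $\hat E$ is indecomposable. This is clear if $q$ is not a square. If $q$ is a square, its four poles are
double, so no $\theta_i$ belongs to $\Fp$. Then $\hat E=E$, which is stable of odd degree.

Theorem \ref{main} and Proposition \ref{conic} now give a conic $S(c,s)$ and a factorization $q=c\rho^2$, where $\rho$
has a single zero $\Lambda\in\P^1(K^p)$. Since $q$ has four poles, $\Lambda\neq\infty,0,1,T$. The leading coefficients of
$q$ are $\beta_i/4$, so that
$$q=\frac{(U(Z)-h)\,dZ^2}{4Z(Z-1)(Z-T)},\qquad h\in K^p .$$
It vanishes at $\Lambda$ to order at least two. Hence $q=q_\Lambda$ and $\Lambda$ is a proper root. The computation of $B$
in the proof of Proposition \ref{dict}, applied to $s$, shows that $s$ is proportional to $dZ+B(Z;\Lambda,T)\,dT$. This
is the relation in Theorem \ref{pvi}.

Conversely, a proper root $\Lambda$ determines $\rho$ and $s$ up to a factor, and then $c=q_\Lambda/\rho^2$. So it
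determines a conic $S=S(c,s)$. It remains to show that exactly one line bundle on $S$ gives an element of $\mathcal E$.
By (\ref{fuchsrel}), all the solutions $E$ obtained from such line bundles have degree $\equiv-2\pmod p$.

\subsection{The case of a smooth conic}
Here $\operatorname{Pic}S=\Z$. By Remark \ref{degree}, $\deg E$ takes every value $\equiv-2\pmod p$ exactly once. Since
$q$ is not a square, $E$ is irreducible, hence stable. \emph{The root $\Lambda$ comes from exactly one solution.}

\subsection{The case of two lines}
Here $\hat E=E$, $S=S_1\cup S_2$ and $\operatorname{Pic}S=\Z^2$. For a line bundle $\cF$ let $\cF_j$ be the subsheaf of
sections supported on $S_j$. The quotient $\cF/(\cF_1\oplus\cF_2)$ has dimension one. The sheaves $\cF_j\otimes M$ are the
eigenlines of $\psi$, so they are the only invariant line subbundles of $E$. Let $e_1,e_2$ be their degrees. By
Remark \ref{degree}, $e_1+e_2=\deg E-p$, and $(e_1,e_2)$ runs exactly once through a coset of $p\Z^2$. The conditions
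$\deg E=-p-2$ and $e_j<\frac12\deg E$ amount to
$$e_1+e_2=-2p-2,\qquad -\frac{3p+1}2\leq e_1\leq-\frac{p+3}2 .$$
The interval consists of $p$ consecutive integers. \emph{The root $\Lambda$ again comes from exactly one solution.}

The relation between $\lambda$ and $\Lambda$ is clearly invariant under automorphisms of $K$ over $k(t)$. This proves
Theorem \ref{pvi} (i).

\subsection{The curve $\Gamma_\beta$ as a plane cubic}\label{cubic}
Suppose that all $\beta_i\neq0$. Put $w_0=0$ and $w_i=1/(T_i-\Lambda)$ for $i=1,2,3$. Then
$$\frac{1}{\Lambda(\Lambda-1)(\Lambda-T)}\,\frac{dU}{dZ}(\Lambda)=\sum_i\beta_i\prod_{j\neq i}(w_i-w_j)=:\Phi .$$
Use the homogeneous coordinates
$$\xi_1=w_0+w_1-w_2-w_3,\quad \xi_2=w_0-w_1+w_2-w_3,\quad \xi_3=w_0-w_1-w_2+w_3 .$$
They identify the set of pairs $(\Lambda,T)$, $T\neq0,1$, $\Lambda\neq0,1,T$, with the complement in $\P^2_k$ of the six
lines joining the four points
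$$(1,1,1),\quad(1,-1,-1),\quad(-1,1,-1),\quad(-1,-1,1).$$
The level sets of the cross-ratio $T$ are the conics through these points. We have
$$\prod_{j\neq0}(w_0-w_j)=\tfrac18(\xi_1+\xi_2)(\xi_2+\xi_3)(\xi_3+\xi_1),$$
and the other three products are obtained by changing the signs of two of the $\xi_j$. Hence the values of $\Phi$ at the
four points are $\beta_0,\dots,\beta_3$, and
$$\Phi=\kappa_0\xi_1\xi_2\xi_3+\kappa_1\xi_1(\xi_2^2+\xi_3^2)+\kappa_2\xi_2(\xi_3^2+\xi_1^2)
+\kappa_3\xi_3(\xi_1^2+\xi_2^2).$$
A form of this kind is determined by the four values. The cubic $\Phi=0$ avoids the base points of the pencil of conics.
So a component of degree $d$ has degree $2d$ over the $T$-line, and this degree is prime to $p$.

Suppose that $\Phi$ has a factor $l=l_1\xi_1+l_2\xi_2+l_3\xi_3$. We claim that, for a suitable choice of $l$,
\begin{equation}\label{red}
\Phi=(l_1\xi_1+l_2\xi_2+l_3\xi_3)(l_1\xi_2\xi_3+l_2\xi_3\xi_1+l_3\xi_1\xi_2).
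\end{equation}
Indeed, $\Phi/(\xi_1\xi_2\xi_3)$ is invariant under $\xi_j\mapsto1/\xi_j$. This gives (\ref{red}) at once if
$l_1l_2l_3\neq0$. If $l_3=0$ and $l_1l_2\neq0$, it gives the factor $l_1\xi_2+l_2\xi_1$. This factor is not proportional
to $l$, because $l$ does not vanish at the base points. The third factor must vanish at $(1,0,0)$ and $(0,1,0)$, so it is
$\xi_3$. If $l=\xi_1$, then $\kappa_2=\kappa_3=0$, and $\Phi$ either is $\kappa_0\xi_1\xi_2\xi_3$ or has a factor of the
preceding kind.

In all these cases $\Phi$ has no multiple factor. Therefore \emph{there are six roots; they are simple, and separable over
$k(T)$}. Part (i) gives six solutions in $K_0$ and six in $K$, so every solution is algebraic.

The values of (\ref{red}) at the base points are the squares of the values of $l$. The latter are arbitrary numbers with
sum zero. Thus $\Phi$ is reducible if and only if $\sum\pm(\theta_i^p-\theta_i)=0$ for some choice of signs. It is a
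product of three linear forms if and only if some $l_j=0$, that is, if and only if $\beta=(a,a,b,b)$ up to a permutation.
This gives Table \ref{table}. Theorem \ref{pvi} is proved.

\subsection{Lifting to characteristic zero}

\begin{Pro}\label{rigid}
If no $\theta_i$ belongs to $\Fp$, the linearization of $\PVI$ along any of its six solutions has no non-zero solution in
$K$.
\end{Pro}
{\bf Proof.} Let $\lambda_\epsilon=\lambda+\epsilon\mu$ solve $\PVI$ over $K[\epsilon]$, $\epsilon^2=0$. The construction of
$E_\lambda$ applies over this ring and gives a deformation $E_\epsilon$ of $E_\lambda$. Regard it as a normalized solution
of rank four with an endomorphism $\epsilon$. Theorem \ref{main} turns it into a traceless deformation $\phi_\epsilon$ of
the equilibrium $\chi\otimes s$, with the same leading coefficients of $q$.

At every point some component of $\chi\otimes s$ has a cyclic vector. The other component of $\phi_\epsilon$ is then a
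multiple of that component. As $\O(-1)$ has no deformations, we get $\phi_\epsilon=\chi_\epsilon\otimes s_\epsilon$. The
zero $\Lambda_\epsilon$ of the relative part of $s_\epsilon$ satisfies $\frac{dU}{dZ}(\Lambda_\epsilon)=0$, as before. The
roots are simple, so $\Lambda_\epsilon=\Lambda$, and the conic $S$ does not move.

Our deformation is therefore that of a line bundle on $S$. It is trivial, since $H^1(S,\O_S)=0$. Hence
$E_\epsilon\simeq E_\lambda\otimes k[\epsilon]$. The subbundle $\O(a)$ has no deformations in $E_\lambda$, and
$\lambda_\epsilon$ is the zero of the relative part of $\sigma$. So $\mu=0$. $\Box$
\medskip

\noindent{\bf Proof of Theorem \ref{lift}.} Let $\bar\lambda$ be one of the six solutions modulo $p$, and let $L$ be the
linearized operator along it. It is $K_0^p$-linear. By Proposition \ref{rigid}, its determinant in the basis
$1,t,\dots,t^{p-1}$ is a non-zero algebraic function. Exclude the residue classes $0,1$, and the finitely many classes at
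which some $\bar\lambda$ is ramified, or takes one of the values $\infty,0,1,t$, or at which one of the six determinants
vanishes.

Let $\mathcal A\subset W[[t-t^0]]$ be the henselization of $W[t]$ at $(p,t-t^0)$. It consists of algebraic series. Each
$\bar\lambda$ belongs to $\mathcal A/p$. Both $\mathcal A/p$ and $k[[t-t^0]]$ are free over their subrings of $p$th powers,
with basis $1,t,\dots,t^{p-1}$. So $L$ is bijective on both rings.

Suppose that $\lambda_m\in\mathcal A$ lifts $\bar\lambda$ and solves $\PVI$ modulo $p^m$. Then $\lambda_m+p^m\mu$ solves it
modulo $p^{m+1}$ if and only if $L(\mu\bmod p)$ equals a given element of $\mathcal A/p$. We thus obtain a sequence of
algebraic series converging to a solution in $W[[t-t^0]]$. By Theorem \ref{pvi}, any solution as in the statement reduces
to one of the six $\bar\lambda$. Two distinct solutions with the same reduction would differ by $p^m\mu$, where
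$\mu\bmod p$ is a non-zero element of the kernel of $L$. This is impossible. $\Box$

\end{document}
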